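\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Gr}{\mathbb{G}r}
\newcommand{\oGr}{\widetilde{\mathbb{G}r}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ts}{\widetilde{\sigma}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[Formality of bundles over the Wolf spaces]{On the formality of $\SU(2)$ and $\SO(3)$-bundles over the Wolf spaces}
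\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C25, 55P62. Secondary 53C26, 20F55}
\keywords{$3$-Sasakian homogeneous spaces, Wolf spaces, formality, Coxeter elements.}

\begin{abstract}
We give a short proof of the theorem of Fern\'andez, Mu\~noz and S\'anchez that $3$-Sasakian homogeneous spaces are formal. It is a single degree count, valid for all simple Lie groups at once. We also recover their complete list of non-formal principal $\SU(2)$ and $\SO(3)$-bundles over the Wolf spaces, without computing minimal models or Massey products.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{$3$-Sasakian manifold} is a Riemannian manifold with hyperk\"ahler metric cone. When its automorphism group is transitive, it is a principal $\SU(2)$ or $\SO(3)$-bundle over a \emph{Wolf space}, that is, over a symmetric quaternionic K\"ahler manifold of positive scalar curvature \cite{BGM,Wolf}. The Wolf spaces form three series,
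$$
\HP^n \ \ (n\geq 1),\qquad \Gr_2(\CC^{n+2}) \ \ (n\geq1),\qquad \oGr_4(\RR^{n+4}) \ \ (n\geq 3),
$$
together with five exceptional spaces $GI$, $FI$, $EII$, $EVI$ and $EIX$.

A manifold is \emph{formal} if a chain of quasi-isomorphisms joins its de Rham algebra to its cohomology algebra. Compact K\"ahler manifolds have this property \cite{DGMS}, and so do positive quaternionic K\"ahler manifolds \cite{AK}. It can fail for compact homogeneous spaces \cite{Amann} and for compact $3$-Sasakian manifolds \cite{FIM}.

Fern\'andez, Mu\~noz and S\'anchez \cite{FMS} proved that \emph{every $3$-Sasakian homogeneous space is formal}. More generally, they showed that \emph{a principal $\SU(2)$ or $\SO(3)$-bundle over a Wolf space has non-formal total space exactly in the following cases}. Here $e$ is the Euler class, and $l,x,z$ are the characteristic classes defined in sections \ref{sec:complex} and \ref{sec:real}.
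\begin{enumerate}[(i)]
\item The base is $\Gr_2(\CC^{n+2})$ with $n$ even, and $e=al^2$ with $a\neq0$.
\item The base is $\oGr_4(\RR^{2m+4})$ with $m\geq3$, and $e=al+bx$ with $a\neq 0$, where either $m$ is odd and $b=0$, or $m\equiv2\pmod 3$ and $|a|=|b|$.
\item The base is $\oGr_4(\RR^8)$, and $e=al+bx+cz$, where exactly one of the four numbers $a\pm b$, $a\pm c$ is zero.
\end{enumerate}
Their proof goes through the Wolf spaces one by one. Starting from an explicit cohomology ring of the base, it builds the minimal model of the total space up to the middle degree and applies the $s$-formality theorem of \cite{FM}, or else it exhibits a Massey product.

Our aim is a simpler proof of both statements. The cohomology of a Wolf space has a presentation with equally many generators and relations. The Euler class supplies one more relation, and the total space is formal precisely when some relation is then redundant. For the $3$-Sasakian bundle, the Euler class is a multiple of the square of the highest root. We show that the Weyl group invariant of largest degree is always redundant in this case, because the quotient by the other relations vanishes in its degree. This argument needs no cohomology ring of an exceptional space. Over the Grassmannians, redundancy is a question about two or three polynomials, which can be answered by inspection.

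The redundancy criterion is a special case of a classical one, found in \cite{GHV} and \cite[\S12]{On} for homogeneous spaces and in \cite{FH} for elliptic spaces. We include a direct proof. A different criterion for sphere bundles, using the Bianchi--Massey tensor, is due to Zhou \cite{Zhou}. The facts we use about eigenvectors of Coxeter elements go back to Kostant \cite{Kostant} (see also \cite{Springer}), and St\c{e}pie\'n \cite{Stepien} has used these eigenvectors to show that certain quotients of $\SU(n)$ are non-formal. What we add is the degree count of Theorem \ref{th:uniform} and the short treatment of the Grassmannians. No result of \cite{FMS} is used, although we keep its notation.

The paper is organized as follows. Section \ref{sec:homog} describes the spaces in terms of roots, and section \ref{sec:models} proves the criterion. Sections \ref{sec:complex} and \ref{sec:real} deal with the complex and the real Grassmannians, and give cases (i)--(iii). Section \ref{sec:exceptional}, which is independent of those two, proves the formality of all $3$-Sasakian homogeneous spaces and of all bundles over the remaining Wolf spaces.

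\section{Homogeneous $3$-Sasakian manifolds}\label{sec:homog}

We collect the standard descriptions of the spaces and of their cohomology, following \cite{BG,Wolf} (see also \cite{GRS}). Cohomology is taken with real coefficients.

Let $G$ be a compact, simply connected, simple Lie group of rank $r\geq2$. Fix a maximal torus with Lie algebra $\ft$, and denote by $\Phi$ the set of roots, by $W$ the Weyl group and by $\theta$ the highest root. Let $\mathfrak{su}(2)_\theta$ be the three-dimensional subalgebra associated with $\pm\theta$, let $\fk$ be its centralizer, and let $L\subset G$ be the connected subgroup with Lie algebra $\fk\oplus\mathfrak{su}(2)_\theta$. The Wolf spaces are the quotients $B=G/L$, and they are compact and simply connected. The group $L$ has rank $r$, and its roots are $\pm\theta$ and the roots orthogonal to $\theta$. Hence
\begin{equation}\label{eq:dim}
\dim B=4n=\#\{\alpha\in\Phi : \alpha\neq\pm\theta,\ \langle\alpha,\theta\rangle\neq0\}.
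\end{equation}
The adjoint action on $\mathfrak{su}(2)_\theta$ is a homomorphism $L\to\SO(3)$, so it defines a principal $\SO(3)$-bundle $S_G=G\times_L\SO(3)$ over $B$.

\begin{theorem}[\cite{BGM}]\label{th:class}
Every $3$-Sasakian homogeneous space is diffeomorphic to a sphere $S^{4n+3}$, to $\RP^3$, or to one of the manifolds $S_G$.
\end{theorem}

We grade the polynomial functions on $\ft$ by giving degree $2$ to the linear forms, and write $|f|$ for the degree of $f$ in this grading. Let $W_L$ be the Weyl group of $L$, and let $f_1,\ldots,f_r$ be homogeneous generators of $\RR[\ft]^W$, in order of increasing degree.

\begin{theorem}[\cite{Borel}]\label{th:borel}
The algebra $P=\RR[\ft]^{W_L}$ is polynomial on $r$ generators of positive even degree, and the characteristic homomorphism of $G\to G/L$ induces an isomorphism $P/(f_1,\ldots,f_r)\cong H^*(G/L)$.
\end{theorem}

The \emph{Euler class} of a principal bundle is the class $c_2$ if the group is $\SU(2)$, and the class $-\frac14p_1$ if the group is $\SO(3)$. In both cases it is rational. The weights of $L$ on $\mathfrak{su}(2)_\theta\otimes\CC$ are $0,\pm\theta$. Therefore \cite{BH},
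\begin{equation}\label{eq:euler}
p_1(S_G)=[\theta^2],\qquad e(S_G)=-\tfrac14[\theta^2].
\end{equation}

\section{Models and formal manifolds}\label{sec:models}

A \emph{model} of a manifold $M$ is a commutative differential graded algebra joined to the de Rham algebra $\Omega^*(M)$ by quasi-isomorphisms. If $M$ is formal and $\mathcal A$ is a Sullivan algebra which is a model of $M$, then there is a quasi-isomorphism $\mathcal A\to(H^*(M),0)$; see \cite[\S\S12 and 14]{FHT}.

We need the following textbook property of regular sequences (see \cite{BrH}, or \cite[\S32]{FHT}).

\begin{lemma}\label{lem:koszul}
Let $P=\RR[x_1,\ldots,x_s]$, with generators of positive even degree, and let $g_1,\ldots,g_s$ be homogeneous elements of positive degree such that $Q=P/(g_1,\ldots,g_s)$ is finite-dimensional. Then:
\begin{enumerate}
\item the projection of $\big(P\otimes\bigwedge(y_1,\ldots,y_s),\ dy_i=g_i\big)$ onto $(Q,0)$ is a quasi-isomorphism;
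\item the Poincar\'e polynomial of $Q$ is $\prod_i(1-t^{|g_i|})/(1-t^{|x_i|})$, so the top degree of $Q$ is $\sum_i|g_i|-\sum_i|x_i|$.
\end{enumerate}
\end{lemma}

\subsection*{Models of $\SU(2)$ and $\SO(3)$-bundles}
Let $B$ be a closed simply connected manifold with $H^*(B)=P/(g_1,\ldots,g_s)$, where $P$ and the $g_i$ are as in Lemma \ref{lem:koszul}. Choose closed forms representing the $x_i$, and then primitives of the forms which correspond to the $g_i$. This defines a morphism $P\otimes\bigwedge(y_1,\ldots,y_s)\to\Omega^*(B)$, which is a quasi-isomorphism by Lemma \ref{lem:koszul}(1).

Let $S\to B$ be a principal $\SU(2)$ or $\SO(3)$-bundle, and let $g_0\in P^4$ represent its Euler class. By Chevalley's theorem \cite[Chapter IX]{GHV}, a model of $S$ is $\Omega^*(B)\otimes\bigwedge(y_0)$, where $|y_0|=3$ and $dy_0$ is a closed form in the Euler class. So $S$ has the Sullivan model
\begin{equation}\label{eq:model}
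\mathcal A=P\otimes\textstyle\bigwedge(y_0,y_1,\ldots,y_s),\qquad dP=0,\quad dy_i=g_i.
\end{equation}

\begin{definition}
A member of a list of elements of a ring is \emph{redundant} if it lies in the ideal generated by the other members.
\end{definition}

\begin{proposition}\label{prop:criterion}
The manifold $S$ is formal if and only if one of $g_0,g_1,\ldots,g_s$ is redundant. If $g_j$ is redundant, then $H^*(S)\cong P/(g_0,\ldots,g_s)\otimes\bigwedge(y)$ with $|y|=|g_j|-1$.
\end{proposition}

\begin{proof}
Suppose that $g_j=\sum_{i\neq j}a_ig_i$, with $a_i$ homogeneous. Replace the generator $y_j$ of $\mathcal A$ by the closed element $y=y_j-\sum_{i\neq j}a_iy_i$. The $s$ elements $g_i$, $i\neq j$, generate the ideal $(g_0,\ldots,g_s)$, which has finite codimension. By Lemma \ref{lem:koszul}(1), $\mathcal A$ is quasi-isomorphic to $P/(g_0,\ldots,g_s)\otimes\bigwedge(y)$ with zero differential. Thus $S$ is formal.

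Suppose now that no $g_i$ is redundant, and that $\varphi\colon\mathcal A\to(H^*(S),0)$ is a quasi-isomorphism. Since $S$ is closed, orientable and of odd dimension, there is a least odd number $k$ with $H^k(S)\neq0$. Take a non-exact cocycle $w\in\mathcal A^k$ and write
$$
w=\sum_i a_iy_i+w',
$$
where the $a_i\in P$ are homogeneous and each monomial of $w'$ contains at least three of the $y_i$. The component of $dw=0$ in $P$ is $\sum a_ig_i=0$, so no $a_i$ is a non-zero constant. Hence each $y_i$ occurring in $w$ has odd degree less than $k$, and is therefore killed by $\varphi$. It follows that $\varphi(w)=0$, a contradiction.
\end{proof}

In particular, $S$ is formal if its Euler class vanishes. If the Euler class is non-zero, then $g_0$ is not redundant, and so \emph{$S$ is formal if and only if one of $g_1,\ldots,g_s$ becomes redundant in $P/(g_0)$}. This is the form of the criterion used in the next two sections, where we write $e$ for $g_0$.

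\section{$\SU(2)$ and $\SO(3)$-bundles over the complex Grassmannian}\label{sec:complex}

Let $V$ be the tautological bundle over $\Gr_2(\CC^{n+2})$, and put $l=c_1(V)$ and $x=c_2(V)$. Define polynomials $\sigma_k=\sigma_k(l,x)$ by
\begin{equation}\label{eq:sigma}
\sum_{k\geq0}\sigma_kt^k=\frac1{1+lt+xt^2}.
\end{equation}
By Theorem \ref{th:borel}, the cohomology is generated by the Chern classes of $V$ and $V^\perp$, subject to $c(V)c(V^\perp)=1$. Eliminating the classes $c_k(V^\perp)=\sigma_k$ gives the usual presentation
$$
H^*(\Gr_2(\CC^{n+2}))=\RR[l,x]/(\sigma_{n+1},\sigma_{n+2}),\qquad |l|=2,\quad |x|=4.
$$

\begin{theorem}\label{th:complex}
Let $S\to\Gr_2(\CC^{n+2})$, $n\geq1$, be a principal $\SU(2)$ or $\SO(3)$-bundle with Euler class $e=al^2+bx$. Then $S$ is non-formal if and only if $n$ is even, $a\neq0$ and $b=0$.
\end{theorem}

\begin{proof}
We may assume that the Euler class is non-zero. If $b\neq0$, then $\RR[l,x]/(e)=\RR[l]$. Of any two homogeneous elements of this ring, one is a multiple of the other, so $S$ is formal.

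If $b=0$, we work modulo $l^2$. The right hand side of \eqref{eq:sigma} becomes $(1+xt^2)^{-1}-lt(1+xt^2)^{-2}$, whence
$$
\sigma_{2k}\equiv(-x)^k,\qquad \sigma_{2k+1}\equiv-(k+1)\,l\,(-x)^k.
$$
Up to non-zero factors, the two relations are $x^k,\ lx^k$ for $n=2k-1$, and $lx^k,\ x^{k+1}$ for $n=2k$. The first pair has a redundant member and the second does not.
\end{proof}

\section{$\SU(2)$ and $\SO(3)$-bundles over the oriented real Grassmannian}\label{sec:real}

Let $V$ be the tautological bundle over $\oGr_4(\RR^{n+4})$. Put $l=p_1(V)$ and $x=e(V)$, both of degree $4$, so that $p(V)=1+l+x^2$. If $n$ is even, put also $z=e(V^\perp)$, so that $z^2=p_{n/2}(V^\perp)$. Theorem \ref{th:borel} says that the cohomology is generated by these classes and the Pontryagin classes of $V^\perp$, subject to $p(V)p(V^\perp)=1$ and, for $n$ even, $xz=0$. As before, we eliminate the classes $p_k(V^\perp)=\ts_k$, where $\ts_k=\sigma_k(l,x^2)$.

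\subsection{$n$ is even}
For $n=2m\geq4$ the result is
$$
H^*(\oGr_4(\RR^{2m+4}))=\RR[l,x,z]/(xz,\ z^2-\ts_m,\ \ts_{m+1}),\qquad |z|=2m.
$$

\begin{theorem}\label{th:even}
Let $S\to\oGr_4(\RR^{2m+4})$, $m\geq3$, be a principal $\SU(2)$ or $\SO(3)$-bundle with Euler class $e=al+bx$, where $a,b\in\QQ$. Then $S$ is non-formal if and only if $a\neq0$ and one of the following holds:
\begin{enumerate}
\item $m$ is odd and $b=0$;
\item $m\equiv2\pmod3$ and $|a|=|b|$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $a=0$, then either $e=0$ or $e$ divides $xz$, so $S$ is formal. Let $a\neq0$ and $\lambda=-b/a$. Modulo $e$ we have $l=\lambda x$, and the relations become
$$
xz,\qquad z^2-\gamma_mx^m,\qquad \gamma_{m+1}x^{m+1}
$$
in $\RR[x,z]$, where $\gamma_k=\sigma_k(\lambda,1)$. If $\gamma_m\neq0$, the last one is redundant, because
$$
\gamma_mx^{m+1}=z\cdot xz-x\,(z^2-\gamma_mx^m).
$$
If $\gamma_m=0$, then $\gamma_{m+1}\neq0$, as the quotient ring is finite-dimensional. None of the monomials $xz$, $z^2$, $x^{m+1}$ is redundant. So $S$ is non-formal exactly when $\gamma_m=0$.

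By \eqref{eq:sigma}, $\gamma_0=1$, $\gamma_1=-\lambda$ and $\gamma_{k+1}=-\lambda\gamma_k-\gamma_{k-1}$. Thus $(-1)^m\gamma_m$ is a monic integer polynomial of degree $m$ in $\lambda$, with value $\sin((m+1)\phi)/\sin\phi$ at $\lambda=2\cos\phi$. Its roots are the numbers $2\cos\frac{j\pi}{m+1}$, $1\leq j\leq m$. A rational root is an integer in $(-2,2)$, so it is $0$ or $\pm1$. Finally, $0$ is a root if and only if $2$ divides $m+1$, and $\pm1$ are roots if and only if $3$ divides $m+1$.
\end{proof}

When $m=2$, the class $z$ also has degree $4$, and the relations are
$$
q_1=xz,\qquad q_2=z^2+x^2-l^2,\qquad \ts_3=2lx^2-l^3.
$$

\begin{theorem}\label{th:eight}
Let $S\to\oGr_4(\RR^8)$ be a principal $\SU(2)$ or $\SO(3)$-bundle with Euler class $e=al+bx+cz$. Then $S$ is non-formal if and only if exactly one of the four numbers $a\pm b$, $a\pm c$ is zero. Equivalently, either $0\neq|a|=|b|\neq|c|$ or $0\neq|a|=|c|\neq|b|$.
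\end{theorem}

\begin{proof}
Assume $e\neq0$. In the complex projective plane with coordinates $(l:x:z)$, the conics $q_1=0$ and $q_2=0$ meet in the four points $(1:\pm1:0)$ and $(1:0:\pm1)$, and so they meet transversally. The values of $e$ at these points are $a\pm b$ and $a\pm c$. We distinguish cases by how many of the points lie on the line $e=0$.
\begin{itemize}
\item If none does, then $\RR[l,x,z]/(e,q_1,q_2)$ is finite-dimensional. Its top degree is $8$ by Lemma \ref{lem:koszul}(2), so $\ts_3$, of degree $12$, is redundant.
\item If two or more do, then $q_1$ and $q_2$ restrict on the line to binary quadratic forms with two distinct common zeros. These forms are linearly dependent, so one of them is redundant.
\item If exactly one does, then $\ts_3$ is not redundant, since it does not vanish at that point. By degrees, $q_1$ or $q_2$ can be redundant only if their restrictions to the line are linearly dependent. Their only common zero on the line would then be a double zero of both, so that $dq_1$ and $dq_2$ would both be multiples of $e$ there. This contradicts transversality.
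\end{itemize}
Hence $S$ is non-formal in the last case only.
\end{proof}

\subsection{$n$ is odd}
For $n=2m+1\geq3$ we obtain
$$
H^*(\oGr_4(\RR^{2m+5}))=\RR[l,x]/(\ts_{m+1},\ts_{m+2}).
$$

\begin{theorem}\label{th:odd}
For odd $n\geq3$, every principal $\SU(2)$ or $\SO(3)$-bundle over $\oGr_4(\RR^{n+4})$ has formal total space.
\end{theorem}

\begin{proof}
If $e\neq0$, then $\RR[l,x]/(e)$ is a polynomial ring in one variable. In it, one of the two homogeneous relations is a multiple of the other.
\end{proof}

\section{The $3$-Sasakian bundles and the exceptional Wolf spaces}\label{sec:exceptional}

We return to an arbitrary Wolf space $B=G/L$ of dimension $4n$, with the notation of section \ref{sec:homog}. Let $h$ be the Coxeter number of $W$. We use two standard facts; see \cite[Chapter V, \S6]{Bourbaki} or \cite[\S\S3.16--3.19]{Humphreys}.
\begin{enumerate}[(a)]
\item There are $rh$ roots, and the polynomial degrees $d_i=|f_i|/2$ satisfy $2=d_1\leq\cdots\leq d_{r-1}<d_r=h$.
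\item A Coxeter element of $W$ has an eigenvector $v\in\ft\otimes\CC$, with eigenvalue $\zeta=\exp(2\pi\sqrt{-1}/h)$, on which no root vanishes.
\end{enumerate}

\begin{lemma}\label{lem:finite}
The algebra $P/(\theta^2,f_1,\ldots,f_{r-1})$ is finite-dimensional.
\end{lemma}

\begin{proof}
Invariance gives $f_i(v)=\zeta^{d_i}f_i(v)$, so $f_i(v)=0$ for $i<r$. The invariants of a finite group separate its orbits, and $v\neq0$, so $f_r(v)\neq0$.

Let $w\in\ft\otimes\CC$ be a common zero of $\theta,f_1,\ldots,f_{r-1}$. Choose $\mu\in\CC$ with $\mu^hf_r(v)=f_r(w)$. Every $f_i$ takes the same value at $w$ and at $\mu v$, so these two points lie in one $W$-orbit. As $\theta(w)=0$, some root vanishes at $\mu v$. Thus $\mu=0$ by (b), and $w=0$.

By the Nullstellensatz, $\RR[\ft]/(\theta^2,f_1,\ldots,f_{r-1})$ is finite-dimensional. Averaging over $W_L$ shows that the algebra in the statement embeds in it.
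\end{proof}

\begin{lemma}\label{lem:bound}
We have $n\leq h-2$.
\end{lemma}

\begin{proof}
The quadratic form $\xi\mapsto\sum_{\alpha\in\Phi}\langle\alpha,\xi\rangle^2/\langle\alpha,\alpha\rangle$ is $W$-invariant and has trace $\#\Phi=rh$. Since $W$ acts irreducibly, the form equals $h\langle\xi,\xi\rangle$. Taking $\xi=\theta$ gives $h=\sum_{\alpha\in\Phi}\cos^2\angle(\alpha,\theta)$. The roots $\pm\theta$ contribute $2$ to this sum. Each of the $4n$ roots in \eqref{eq:dim} contributes at least $\frac14$, because $4\cos^2\angle(\alpha,\theta)$ is a positive integer.
\end{proof}

This bound is known: $n+2$ is the dual Coxeter number \cite{Wang}, which is at most $h$.

\begin{theorem}\label{th:uniform}
Let $S\to B$ be a principal $\SU(2)$ or $\SO(3)$-bundle over a Wolf space whose Euler class is a multiple of $[\theta^2]$. Then $S$ is formal. In particular, every $3$-Sasakian homogeneous space is formal.
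\end{theorem}

\begin{proof}
We may assume that the multiple is non-zero. The algebra $H^*(B)=P/(f_1,\ldots,f_r)$ has top degree $4n$. Replace the relation $f_r$, of degree $2h$, by $\theta^2$, of degree $4$. By Lemmas \ref{lem:finite} and \ref{lem:koszul}(2), the new algebra $P/(\theta^2,f_1,\ldots,f_{r-1})$ has top degree $4n+4-2h$. By Lemma \ref{lem:bound},
$$
4n+4-2h\ \leq\ 2h-4\ <\ |f_r|.
$$
So $f_r\in(\theta^2,f_1,\ldots,f_{r-1})$, and $S$ is formal by Proposition \ref{prop:criterion}.

By \eqref{eq:euler}, this applies to every $S_G$. The other spaces in Theorem \ref{th:class} have the real cohomology of an odd sphere, so they have a model $(\bigwedge(y),0)$ and are formal as well.
\end{proof}

\begin{remark}
The proof also gives the cohomology ring in a uniform way:
$$
H^*(S_G)\cong P/(\theta^2,f_1,\ldots,f_{r-1})\otimes\textstyle\bigwedge(y),\qquad |y|=2h-1.
$$
For $\mathrm G_2$, $\mathrm F_4$, $\mathrm E_6$, $\mathrm E_7$, $\mathrm E_8$, the first factor has top degree $0$, $8$, $20$, $32$, $56$, and $y$ has degree $11$, $23$, $23$, $35$, $59$. The manifold $S_G$ is homotopy equivalent to the minimal nilpotent orbit of the complexification of $G$, whose integral cohomology groups were computed by Juteau \cite{Juteau}.
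\end{remark}

The next result covers the remaining Wolf spaces, and so completes the list in the introduction.

\begin{proposition}\label{prop:rest}
If $B$ is $\HP^n$, $GI$, $FI$, $EII$, $EVI$ or $EIX$, then every principal $\SU(2)$ or $\SO(3)$-bundle over $B$ has formal total space.
\end{proposition}

\begin{proof}
For these spaces $\fk$ is simple: it is $\mathfrak{sp}(n)$, $\mathfrak{sp}(1)$, $\mathfrak{sp}(3)$, $\mathfrak{su}(6)$, $\mathfrak{so}(12)$ and $\mathfrak e_7$, respectively. So $L$ has two simple factors and finite center, and the space $P^4$ of $W_L$-invariant quadratic forms has dimension $2$. It is spanned by the rank one form $\theta^2$ and the definite form $f_1$. Since $f_1$ is zero in $H^*(B)$, every Euler class is a multiple of $[\theta^2]$, and Theorem \ref{th:uniform} applies.
\end{proof}

\end{document}
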